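\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Integrable modules]{Integrable modules over the Lie algebra of the affine Cremona group}
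\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\geqslant 3$ and let $\bar S_m$ be the Lie algebra of polynomial vector fields on $\C^m$ with constant divergence. Call an $\bar S_m$-module integrable if $\gl_m$ acts on it rationally and the two vector fields $\frac{\partial}{\partial t_1}$, $t_2^2\frac{\partial}{\partial t_1}$ act locally nilpotently. We prove that finitely generated integrable modules have polynomial growth, and that every integrable module carries an action of the whole affine Cremona group $\Aut(\C^m)$, wild automorphisms included. The representations of this ind-group are exactly the integrable modules of countable dimension. The tensor endomorphisms of the forgetful functor on this category are the Keller maps, and its tensor automorphisms are the polynomial automorphisms of $\C^m$.
\end{abstract}

\section{Introduction}

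The symbols $\Z,\Z_+,\N$ and $\C$ stand for the integers, the non-negative integers, the positive integers and the complex numbers. The ground field is $\C$, and an integer $m\geqslant 3$ is fixed throughout.

Let $W_{m,n}$ be the Witt superalgebra, that is, the Lie superalgebra of polynomial vector fields in $m$ even and $n$ odd variables. The vector fields in $W_{m,0}$ with constant divergence form a subalgebra $\bar S_m$. It is the Lie algebra of the affine Cremona group $\Aut(\C^m)$ of polynomial automorphisms, which I. Shafarevich studied as an infinite-dimensional algebraic group (an ind-group), see \cite{Sh,FK}.

Much is known about the simple weight modules with finite-dimensional weight spaces over these algebras. The model results are those of O. Mathieu for the Virasoro algebra \cite{Ma} and of Y. Billig and V. Futorny for vector fields on a torus \cite{BF}. Y. Xue and R. L\"u treated bounded modules over $W_{m,0}$ in \cite{XL}, and they showed in \cite{LX} that the non-trivial simple bounded $W_{m,n}$-modules are quotients of tensor modules. D. Grantcharov and V. Serganova removed the boundedness assumption for $W_{m,0}$ in \cite{GS}. Strong Harish-Chandra modules over $W_{m,n}$ were classified in \cite{CLX}, and the case of $\bar S_m$ is the subject of \cite{Z}. The common conclusion is that a simple module satisfying a finiteness condition comes from geometry.

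One would like such a conclusion for a whole category, with no assumption on simplicity or multiplicities. The basic question of this kind is which modules come from the group. V. Kac attached groups to infinite-dimensional Lie algebras by exponentiating locally finite operators \cite{K}, and C. Mokler developed a Tannakian version of this construction \cite{Mo}. For $\Aut(\C^m)$ there are two difficulties. First, exponentiating root vectors produces only tame automorphisms, while I. Shestakov and U. Umirbaev proved that $\Aut(\C^3)$ contains wild ones \cite{SU}. J.-P. Furter and H. Kraft even deduced that a connected ind-group can have a proper closed subgroup with the same Lie algebra \cite{FK}. Second, local nilpotency does not control growth in general. The algebra $\bar S_m$ contains $\fsl_2[t]$, which has cyclic modules of superpolynomial growth with all root vectors locally nilpotent, such as the basic module of the affine algebra.

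We show that neither difficulty is an obstruction. If $\gl_m$ acts rationally on an $\bar S_m$-module and $\frac{\partial}{\partial t_1}$, $t_2^2\frac{\partial}{\partial t_1}$ act locally nilpotently, then every vector generates a submodule of polynomial growth, and the action integrates to all of $\Aut(\C^m)$. It even extends to the monoid of Keller maps, the polynomial maps with nonzero constant Jacobian. This monoid is larger than the group by L. Alp\"oge's counterexample to the Jacobian conjecture, see \cite{Gao}. We obtain a description of the category of representations of $\Aut(\C^m)$ in terms of the Lie algebra, and Tannaka duality recovers both the group and the monoid from that category.

Some of the tools are classical. Lemma \ref{gauss} is a form of H. Garland's identities \cite{Ga}, and the first half of the proof of Lemma \ref{current} follows their use for Weyl modules by V. Chari and A. Pressley \cite{CP}. The relations in Lemma \ref{poles} are modelled on the relations $e(z)^N=0$ of B. Feigin and A. Stoyanovsky \cite{FS}. Lemma \ref{nu} uses a computation of J. Ritt \cite{Ri}. The new point is that non-linear changes of variables turn the relations in $t$ into equally strong relations in $t^\ell$, for every $\ell$, and that this forces the weights of $\fsl_2[t]$ to be bounded.

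Section 2 fixes the definitions and collects some elementary facts. Polynomial growth is established in Section 3, see Theorem \ref{growth}. Section 4 constructs the action of Keller maps and contains the main result, Theorem \ref{main}.

\section{Preliminaries}

Put $A=\C[t_1,\dots,t_m]$, $\partial_i=\frac{\partial}{\partial t_i}$, $d_i=t_i\partial_i$ and $d=d_1+\dots+d_m$. Write $\g=\bar S_m$, and let $U$ be its enveloping algebra, with PBW filtration $U_0\subset U_1\subset\cdots$. The eigenspaces of $\ad d$ give a gradation $\g=\oplus_{j\geqslant-1}\g_j$, with $\g_0\cong\gl_m$ via $t_i\partial_j\mapsto E_{i,j}$.

Let $A_i\subset A$ be the subalgebra generated by the variables other than $t_i$, and let $\fa_i=A_i\partial_i$. This is an abelian subalgebra of $\g$. The eigenvalues of $\ad d_i$ on $\g$ are at least $-1$, and $\fa_i$ is the eigenspace for $-1$. The symmetric algebra of a vector space $C$ is written $\Sym(C)$. We often use the formula
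\begin{equation}\label{binom}
X^ku=\sum_{i=0}^k\binom{k}{i}(\ad X)^i(u)\,X^{k-i}.
\end{equation}

A $\g$-module $M$ is called \emph{integrable} if
\begin{itemize}
\item[(I1)] $\g_0$ acts locally finitely, and $d_1,\dots,d_m$ act diagonalizably with integer eigenvalues;
\item[(I2)] $\partial_1$ and $t_2^2\partial_1$ act locally nilpotently.
\end{itemize}
By (I1), the group $\GL_m$ acts rationally on $M$, compatibly with its action on $\g$. Let $M_j$ be the eigenspace of $d$ with eigenvalue $j$. Subquotients, direct sums and tensor products of integrable modules are integrable.

\begin{lemma}\label{basic}
Let $M$ be an integrable module.
\begin{itemize}
\item[(1)] Every element of $\fa_i$ acts locally nilpotently on $M$.
\item[(2)] Every finite subset of $M$ lies in a finite-dimensional subspace $V$ stable under $\g_{-1}\oplus\g_0$. The spaces $(UV)_j$ are finite-dimensional, and zero for $j\ll0$.
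\end{itemize}
\end{lemma}
\begin{proof}
(1) By $\GL_m$-symmetry we may take $i=1$. Let $\mathcal N$ be the set of $F\in A_1$ such that $F\partial_1$ is locally nilpotent on $M$. It is a subspace, because $\fa_1$ is abelian. It is stable under $\GL_{m-1}$ and contains $1,t_2,t_2^2$. The field $t_3^2\partial_2$ is locally nilpotent on $M$ and on $\g$. Conjugating by its exponentials shows that $\mathcal N$ is stable under $t_2\mapsto t_2+st_3^2$ for all $s\in\C$. So $t_2^j\in\mathcal N$ with $j\geqslant1$ implies $t_2^{j-1}t_3^2\in\mathcal N$. The forms of degree $j+1$ are a simple $\GL_{m-1}$-module, so they all lie in $\mathcal N$. By induction $\mathcal N=A_1$.

(2) Apply $U(\g_0)$ and then $U(\g_{-1})$ to the given subset. The last statement follows from $UV=U(\g_{>0})V$.
\end{proof}

Put $t=t_3$, and for $p\in\C[[t]]$ let
$$e(p)=p\,t_2\partial_1,\qquad f(p)=p\,t_1\partial_2,\qquad h(p)=p\,(d_2-d_1).$$
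For $p\in\C[t]$ these fields span a copy of $\fsl_2[t]$ in $\g$. An eigenvalue of $h(1)$ will be called an $h$-weight.

\begin{lemma}\label{gauss}
Let $p,q\in\C[t]$ and $w=1-szpq$. In $U(\fsl_2[t])[[s,z]]$ we have
\begin{multline*}
\exp(s\,e(p))\exp(-z\,f(q))\\
=\exp\big(-f(zq/w)\big)\exp\big(h(\log w)\big)\exp\big(e(sp/w)\big).
\end{multline*}
\end{lemma}
\begin{proof}
By the Campbell--Hausdorff formula, each side is the exponential of an element of $\fsl_2[t][[s,z]]$ without constant term. So the identity can be checked in the defining representation, where both sides equal $\left(\begin{smallmatrix}w&sp\\-zq&1\end{smallmatrix}\right)$.
\end{proof}

Let $\E$ be the monoid of Keller maps $g=(g_1,\dots,g_m)\in A^m$, and let $G=\Aut(\C^m)$ be its group of units. Write $\jac g\in\C^\times$ for the Jacobian and $\deg g=\max_i\deg g_i$. Keller maps act by pull-back on $A$ and on $\g$. Here $g^*F=F\circ g$, and $g^*X$ is determined by $(g^*X)(g^*F)=g^*(XF)$. Note that $(g\circ g')^*=g'^*g^*$.

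We use the following facts from \cite{FK}. The group $G$ is an ind-group, locally closed in $A^m$, and its tangent space at the identity is $\g$ \cite[Proposition 15.7.2]{FK}. A \emph{representation} of $G$ is a linear action $v\mapsto g^*v$ on a space $M$ of countable dimension such that $G\times M\to M$ is a morphism of ind-varieties. Its differential makes $M$ a $\g$-module. We use right actions, so that the identification of the Lie algebra of $G$ with $\g$ preserves brackets.

\begin{lemma}\label{stable}
Every representation $M$ of $G$ is an integrable $\g$-module, and its $\g$-stable subspaces are $G$-stable. Consequently, every $\g$-homomorphism between representations commutes with $G$.
\end{lemma}
\begin{proof}
Algebraic subgroups of $G$ act rationally on $M$. This gives (I1) and (I2), and shows that $\g$-stable subspaces are stable under the affine group.

It remains to treat $g\in G$ which fixes $0$ and has linear part the identity. The maps $g_\lambda(t)=\lambda^{-1}g(\lambda t)$ form a polynomial family with $g_0=\mathrm{id}$ and $g_1=g$. We have $\frac{\dd}{\dd\lambda}g_\lambda^*v=X_\lambda g_\lambda^*v$ for some $X_\lambda\in\g[\lambda]$. Hence the coefficients of the polynomial $g_\lambda^*v$ lie in $Uv$.

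For the last statement, apply this to the graph of the homomorphism.
\end{proof}

\section{Growth of integrable modules}

In this section $M=UV$ is an integrable module, where $V\neq0$ is finite-dimensional and stable under $\g_{-1}\oplus\g_0$. Formal vector fields with constant divergence act on $\hat M=\prod_jM_j$. For $F\in\hat A_1=\C[[t_2,\dots,t_m]]$ define
$$\nu(F)=\min\{k\in\N\ |\ (F\partial_1)^kV=0\}\in\N\cup\{\infty\}.$$
This number is finite for $F\in A_1$, and it is unchanged by permutations of $t_2,\dots,t_m$. By polarization, $\nu\leqslant k$ on a subspace $C\subset A_1$ if and only if $\Sym^k(C\partial_1)V=0$. The main task is to bound $\nu$ on $A_1$.

\begin{lemma}\label{nu}
Let $p\in\C[t_3,\dots,t_m]$. There is a constant $c$, depending on $p$, such that the following hold for all $F,F'\in\hat A_1$.
\begin{itemize}
\item[(1)] $\nu(F+F')\leqslant\nu(F)+\nu(F')$.
\item[(2)] If $F\in t_2^jF'+t_2^{j+1}\hat A_1$ and $F'$ does not involve $t_2$, then $\nu(t_2^jF')\leqslant\nu(F)$.
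\item[(3)] $\nu(p\,\partial_2F)\leqslant2\nu(F)+c$.
\item[(4)] If $p(0)=0$, then $\nu(F(t_2+p,t_3,\dots,t_m))\leqslant\nu(F)+c$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) holds because $F\partial_1$ and $F'\partial_1$ commute. For (2), take an eigenvector $v\in V$ of $d_2$ and consider the component of $(F\partial_1)^kv$ with the lowest possible $d_2$-eigenvalue.

Put $X=F\partial_1$ and $Y=p\partial_2$. The space $V'=\sum_jY^jV$ is finite-dimensional by Lemma \ref{basic}. The operator $\ad X$ lowers $d_1$-eigenvalues by one, and on vector fields these are at least $-1$. So every $u\in U$ is killed by a power of $\ad X$ that does not depend on $F$. By (\ref{binom}) there is a constant $c'$, independent of $F$, such that $X^kV'=0$ for $k=\nu(F)+c'$.

If $p(0)=0$, then $\exp Y$ acts on $\hat M$, and $(\exp Y)X^k(\exp(-Y))V=0$. This is (4).

The annihilator $\I$ of $V'$ in $\Sym(\hat A_1\partial_1)$ is an ideal stable under the derivation $\ad Y$. Let $X'=[Y,X]=(p\,\partial_2F)\partial_1$. Then $X^{k-1}X'\in\I$. Suppose that $X^{k-j}X'^{2j-1}\in\I$ with $j<k$. Applying $\ad Y$ and multiplying by $X'$ gives $X^{k-j-1}X'^{2j+1}\in\I$. Thus $X'^{2k-1}\in\I$, which gives (3).
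\end{proof}

From now on let $N=\nu(t_2t_3)$ and $\theta(y)=(1-y)^{-3}$. The important feature of the next lemma is that the coefficient $8N$ depends neither on $\ell$ nor on $p$.

\begin{lemma}\label{poles}
Let $\ell\in\N$ and $p\in\C[t]$. There is a constant $c$ such that
$$\nu\Big(t_2\,p(t)\sum_{i=1}^T\alpha_i\theta(\zeta_it^\ell)\Big)\leqslant8NT+c$$
for all $T\in\N$, $\alpha_i\in\C$ and $\zeta_i\in\C^\times$.
\end{lemma}
\begin{proof}
Let $v\in V$ have $h$-weight $\lambda$, and apply the identity of Lemma \ref{gauss} for the pair $(t,1)$ to $v$. Since $f(1)V\subset V$ and $e(t)^NV=0$, the left hand side involves only $h$-weights less than $\lambda+2N$. The inverses of the first two factors on the right do not raise $h$-weights. So $\exp(e(st/(1-szt)))v$ has no component of $h$-weight $\lambda+2N$. Comparing coefficients of the powers of $sz$, we get
$$\nu\big(t_2t/(1-\zeta t)\big)\leqslant N,\quad\forall\zeta\in\C.$$

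Let $R(y)=\sum_i\frac{\alpha_i}{2\zeta_i}\cdot\frac{y}{1-\zeta_iy}$, so that $R''(y)=\sum_i\alpha_i\theta(\zeta_iy)$. We apply Lemma \ref{nu} repeatedly, with constants $c_1,c_2,c_3$ that depend only on $\ell$ and $p$.

By (1), $\nu(t_2R(t))\leqslant NT$. By (3) and the exchange of $t_2$ and $t_3$, we have $\nu(R(t_2))\leqslant2NT+c_1$. By (4), $\nu(R(t_2+t^\ell))\leqslant2NT+c_2$. By (3),
$$\nu\big(p\,R'(t_2+t^\ell)\big)\leqslant4NT+c_3.$$
By (2), the same bound holds for $p\,R'(t^\ell)$. The difference of these two series is $t_2\,p\,R''(t^\ell)$ modulo $t_2^2$. Now (1) and (2) complete the proof.
\end{proof}

\begin{lemma}\label{current}
The function $\nu$ is bounded on $\C[t_3]$.
\end{lemma}
\begin{proof}
By Lemma \ref{nu} (3) it is enough to bound $\nu$ on $t_2\C[t]$. Suppose that this fails. Then the $h$-weights of $P=U(\fsl_2[t])V$ are not bounded above.

Grade $P$ by the eigenvalues of $d_3$. The components $P^j$ are finite-dimensional $\fsl_2$-modules and vanish for $j\ll0$. So for arbitrarily large $\lambda$ there is a $j$ such that $\lambda$ is the largest $h$-weight of $P^j$ and all $h$-weights of $P^i$, $i<j$, are smaller than $\lambda$. Take a nonzero linear form $\phi$ on the $\lambda$-weight space of $P^j$, and extend it by zero to the other homogeneous weight spaces of $P$. Then
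\begin{equation}\label{phi}
\phi\circ f(p)=\phi\circ h(tp)=0,\ \forall p\in\C[t],\qquad\phi\circ e(1)^{\lambda+1}=0.
\end{equation}
The last equality holds because $-\lambda-2$ is not an $h$-weight of $P^j$.

Lemma \ref{gauss} for the pair $(1,t)$ now gives
$$\phi\circ\exp(s\,e(1))\exp(-z\,f(t))=\phi\circ\exp\big(e(s/(1-szt))\big).$$
The coefficient of $s^{i+1}z^i$ on the right is $\phi\circ e(t^i)$. Therefore $\phi\circ e(t^i)=0$ for $i\geqslant\lambda$.

By (\ref{phi}) and the PBW Theorem, there are a common eigenvector $v\in V$ of $d_1,\dots,d_m$ and an integer $k$ such that
$$\sigma(p_1,\dots,p_k)=\phi\big(e(p_1)\cdots e(p_k)v\big)$$
is a nonzero symmetric multilinear form on $\C[t]$. If $\lambda_0$ is the largest $h$-weight of $V$, then
\begin{equation}\label{lower}
k\geqslant(\lambda-\lambda_0)/2.
\end{equation}

Set $\ell=16N+1$, $D=\lceil\lambda/\ell\rceil$ and $B=\C[[t]]/(t^{\ell D})$. The form $\sigma$ vanishes when an argument is divisible by $t^\lambda$, so it is a nonzero linear form on $\Sym^k(B)$. Extend it by zero to the other degrees, and let $\I$ be the largest ideal of $\Sym(B)$ on which it vanishes. Suppose that $F\in\C[[t]]$ and $\nu(t_2F)\leqslant K$. Then each homogeneous component of $e(F)^K$ kills $v$, so the $K$-th symmetric power of the image of $F$ in $B$ lies in $\I$.

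Let $E$ be the space of polynomials in $t$ of degree less than $\ell$. Choose distinct $\zeta_1,\dots,\zeta_D\in\C^\times$ and put $\theta_i=\theta(\zeta_it^\ell)$. All Taylor coefficients of $\theta$ are nonzero, so by the Vandermonde determinant $B=\oplus_{i=1}^DE\theta_i$.

Let $N_1=8N+1$. Choose $q_1,\dots,q_L\in E$ whose $N_1$-th symmetric powers span $\Sym^{N_1}(E)$. These polynomials also span $E$. Let $T\in\N$ be at least as large as the constants of Lemma \ref{poles} for $\ell$ and $q_1,\dots,q_L$, so that $8NT+c\leqslant N_1T$ for each of them. The numbers $L$ and $T$ do not depend on $\lambda$. By that lemma and polarization, we have in $\Sym(B)$
$$(q_l\theta_i)^{N_1T}\in\I,\qquad\prod_{i\in I}(q_l\theta_i)^{N_1}\in\I$$
for all $l,i$ and all $I\subset\{1,\dots,D\}$ with $|I|=T$.

Some summand $\otimes_i\Sym^{k_i}(E\theta_i)$ of $\Sym^k(B)$ is not contained in $\I$. By the first relation, all $k_i$ are less than $LN_1T$. If $k_i\geqslant N_1$, then $\Sym^{k_i}(E\theta_i)$ is spanned by multiples of the elements $(q_l\theta_i)^{N_1}$. By the second relation and the pigeonhole principle, fewer than $LT$ indices $i$ satisfy $k_i\geqslant N_1$. Hence
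$$k\leqslant8ND+L^2T^2N_1\leqslant\frac{8N}{16N+1}\,\lambda+8N+L^2T^2N_1.$$
For large $\lambda$ this contradicts (\ref{lower}).
\end{proof}

The passage to several variables rests on a lemma of commutative algebra.

\begin{lemma}\label{comm}
Let $C=\C[y_1,\dots,y_r]$ with $r\geqslant2$, let $K\in\N$, and let $\I$ be an ideal of $\Sym(C)$. Suppose that $\I$ contains the $K$-th symmetric power of $q(y_i+p)$ whenever $i\in\{1,2\}$, $q$ is a polynomial in one variable, and $p\in C$ does not involve $y_i$. Then $\Sym^k(C)\subset\I$ for some $k$.
\end{lemma}
\begin{proof}
Identify $C^{\otimes K}$ with the polynomial ring in the variables $y_{a,l}$, where $1\leqslant a\leqslant r$ and $1\leqslant l\leqslant K$. Let $\pi$ denote the projection from tensor powers to symmetric powers, and put $\Delta_a=\prod_{l<l'}(y_{a,l}-y_{a,l'})^2$. We claim that there is an $n\in\N$ with
\begin{equation}\label{disc}
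\pi(\Delta_a^nC^{\otimes K})\subset\I,\quad a=1,\dots,r.
\end{equation}
The hypothesis is symmetric in $y_1$ and $y_2$, so we may assume that $a\neq1$.

Write $x_l=y_{1,l}$ and $\eta_l=\frac{\partial}{\partial x_l}$, and let $B$ be the polynomial ring in the remaining variables. Thus $C^{\otimes K}=B[x]$. The commutative ring $B[\eta]$ acts on $B[x]$, and the symmetric group $\fS=\fS_K$ acts on both. For $p\in\C[y_2,\dots,y_r]$ let $p^{(l)}\in B$ be its copy in the $l$-th factor, and put $R_p=\sum_lp^{(l)}\eta_l$. Let $\R\subset B[\eta]^{\fS}$ be the unital algebra generated by the $R_p$. Since $q(y_1+p)^{\otimes K}=\exp(R_p)\,q(y_1)^{\otimes K}$, polarization in $p$ and $q$ gives
\begin{equation}\label{span}
\pi\big(\R\cdot\C[x]^{\fS}\big)\subset\I.
\end{equation}

Put $\Pi=\eta_1\cdots\eta_K$. We have
$$\det\big(R_{p_ip'_j}\big)_{1\leqslant i,j\leqslant K}=\Pi\,\det\big(p_i^{(l)}\big)\det\big(p_j'^{(l)}\big).$$
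The determinants on the right span the alternating elements of $B$. Every element of $\Delta_aB^{\fS}$ is a product of two alternating elements. So $\Pi\Delta_aB^{\fS}\subset\R$.

By Cramer's rule, $\Delta_a\eta_l$ is a $B$-linear combination of the $R_{y_a^j}$, $0\leqslant j<K$. So if $Q\in B[\eta]^{\fS}$ has degree at most $J$ in $\eta$, then $\Delta_a^JQ\in B\R$. Averaging over $\fS$ gives $\Delta_a^JQ\in B^{\fS}\R$, and therefore
\begin{equation}\label{inR}
\Pi\,\Delta_a^{J+1}Q\in\R.
\end{equation}

Choose $J$ such that $\C[\eta]$ is generated over $\C[\eta]^{\fS}$ in degrees at most $J$. Every monomial in $x$ is a scalar multiple of $\Pi\eta^\alpha\cdot(x_1\cdots x_K)^j$ for some $\alpha$ and $j$. Hence every $F\in B[x]$ is a sum of terms $\Pi Q\cdot S$, where $S\in\C[x]^{\fS}$ and $Q\in B[\eta]$ has degree at most $J$ in $\eta$. If $F$ is symmetric, then by averaging we may take each $Q$ symmetric. Now (\ref{span}) and (\ref{inR}) give $\pi(\Delta_a^{J+1}F)\in\I$. This extends to all $F$, since $\pi$ commutes with averaging. The claim (\ref{disc}) follows with $n=J+1$.

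Let $k\geqslant K$. Consider the ideal of the polynomial ring $C^{\otimes k}$ generated by the copies of the $\Delta_a^n$ placed in any $K$ of the $k$ factors. By (\ref{disc}), $\pi$ maps it into $\I$. Fix a monomial order. Modulo this ideal, $C^{\otimes k}$ is spanned by the monomials not divisible by the leading monomial of a generator. For each $a$, such a monomial has $y_a$-degree at least $2nK$ in fewer than $K$ factors. So for $k\geqslant rK$,
$$\Sym^k(C)\subset\I+\Sym^{k-rK}(C')\Sym^{rK}(C),$$
where $C'$ is the finite-dimensional space of polynomials of degree less than $2nK$ in each variable.

Finally, the elements $q(y_1+p)$ span $C$, and they are nilpotent in $\Sym(C)/\I$. Thus $\Sym^j(C')\subset\I$ for large $j$.
\end{proof}

\begin{theorem}\label{growth}
Let $M=UV$ be a finitely generated integrable module, with $V$ as above. There is a $k\in\N$ with the following properties.
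\begin{itemize}
\item[(1)] $\Sym^k(\fa_i)V=0$ and the eigenvalues of $d_i$ on $M$ are at least $-k$, for $i=1,\dots,m$.
\item[(2)] $M=U_kV$. In particular, $\sum_{i\leqslant j}\dim M_i=O(j^{mk})$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) We show by induction on $r$ that $\nu$ is bounded on $\C[t_2,\dots,t_{r+1}]$. The case $r=1$ is Lemma \ref{current}. Suppose that $\nu\leqslant k$ on this space and that $r+2\leqslant m$. Let $X=q(t_2)\partial_1$, and let $Y=p\partial_2$ with $p\in\C[t_3,\dots,t_{r+2}]$. Permuting the variables, we see that $X^kV=Y^kV=0$.

Since $(\ad X)^2Y=0$, formula (\ref{binom}) gives $X^{2k}Y^jV=0$ for $j<k$. So $X^{2k}\exp(-Y)V=0$, which means that $\nu(q(t_2+p))\leqslant2k$. The same holds with $t_2$ and $t_3$ exchanged. Apply Lemma \ref{comm} to $C=\C[t_2,\dots,t_{r+2}]$ and the annihilator of $V$ in $\Sym(C\partial_1)$. This completes the induction.

Thus $\Sym^k(\fa_i)V=0$ for some $k$ and all $i$. Let $\mathfrak p_i$ be the sum of the eigenspaces of $\ad d_i$ with non-negative eigenvalue. Then $M=U(\mathfrak p_i)U(\fa_i)V$, so the eigenvalues of $d_i$ are bounded below.

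(2) Let $k$ be as in (1), and let $\mathcal J\subset\Sym(\g)$ be the annihilator of $\oplus_jU_jV/U_{j-1}V$. For $X\in\g$, we have $X^j\in\mathcal J$ if and only if $X^jV\subset U_{j-1}V$.

Take $X\in\fa_1$ and $Y\in\fa_2$. Then $\exp(\pm Y)V\subset U_kV$, and hence $\exp(Y)U_jV\subset U_{j+k}V$. By (\ref{binom}) and $X^kV=0$, we have $X^jU_kV\subset U_{2k}V$ for all $j$. Therefore
$$\big(\exp(\ad Y)X\big)^jV=\exp(Y)X^j\exp(-Y)V\subset U_{3k}V,$$
and so $(\exp(\ad Y)X)^{3k+1}\in\mathcal J$.

For $H\in A$ put $D_{ij}(H)=(\partial_jH)\partial_i-(\partial_iH)\partial_j$. If $p\in A_2$, then
$$D_{12}\big(q(t_2+p)\big)=\exp(\ad p\partial_2)\big(q'(t_2)\partial_1\big),$$
and there is a similar formula with the indices $1$ and $2$ exchanged. So Lemma \ref{comm} applies to the preimage of $\mathcal J$ in $\Sym(A)$ under $D_{12}$. It shows that $\mathcal J$ contains a symmetric power of $D_{12}(A)$, and likewise of every $D_{ij}(A)$.

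By the Poincar\'e lemma, $\g=\C d+\sum_{i<j}D_{ij}(A)$. Also $d\in\mathcal J$. Hence $\Sym^{k'}(\g)\subset\mathcal J$ for some $k'$, and $M=U_{k'}V$. The estimate follows from the PBW Theorem and $\dim\g_j=O(j^{m-1})$. Enlarge $k$ so that both (1) and (2) hold.
\end{proof}

\section{Integration to the Affine Cremona Group}

We keep the module $M=UV$. For a commutative $\C$-algebra $R$, let $\Gamma(R)$ be the set of $g\in R[[t_1,\dots,t_m]]^m$ with $\jac g\in R^\times$. Let $\Gamma_0(R)$ be the group of those $g$ with $g(0)=0$, and put $\hat M_R=\prod_jR\otimes M_j$.

The pro-algebraic group $\Gamma_0$ is the semidirect product of $\GL_m$ and a pro-unipotent group, whose Lie algebra is the completion of $\g_{>0}$. Each quotient $M/\oplus_{i\geqslant j}M_i$ is a finite-dimensional $\g_{\geqslant0}$-module, on which $\g_0$ acts rationally and $\g_{>0}$ acts nilpotently. So it integrates to $\Gamma_0$, compare \cite[Lemma 5]{BB}. We obtain operators $g_0^*$ on $\hat M_R$ for $g_0\in\Gamma_0(R)$.

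The translation $T_c$ by $c\in R^m$ acts on $R\otimes M$ by $T_c^*=\exp(\sum_ic_i\partial_i)$. Every $g\in\Gamma(R)$ is uniquely of the form $T_c\circ g_0$ with $g_0\in\Gamma_0(R)$, and we define
$$g^*=g_0^*\,T_c^*:M\rightarrow\hat M_R.$$
This construction is functorial in $R$ and commutes with homomorphisms and tensor products of modules. It has the following properties.
\begin{itemize}
\item[(a)] $(g\circ\kappa)^*=\kappa^*g^*$ for $\kappa\in\Gamma_0(R)$.
\item[(b)] For $v\in M$ and a linear form $\phi$ on some $M_j$, the function $g\mapsto\phi(g^*v)$ is a polynomial in $(\jac g)^{-1}$ and finitely many Taylor coefficients of $g$.
\item[(c)] $g^*(Xv)=(g^*X)(g^*v)$ for $X\in\g$.
\end{itemize}
Property (c) is checked separately for translations, linear maps and exponentials of fields of positive degree.

We must show that $g^*v$ has only finitely many nonzero components when $g$ is a Keller map. The map $g$ need not be a product of linear and triangular maps. But it has such a decomposition formally at a generic point, up to a factor which is regular at infinity. Let
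$$\mathbb F=\C(a_1,\dots,a_m),\qquad\OO=\mathbb F[[s^{-1}]],\qquad\mathbb K=\mathbb F((s^{-1})).$$
In the rest of the paper $t$ stands for $(t_1,\dots,t_m)$.

\begin{lemma}\label{iwasawa}
Let $g$ be a Keller map of degree $\delta$, and let $\tilde g(t)=g(s(t+a))\in\Gamma(\mathbb K)$. There are $\kappa\in\Gamma_0(\OO)$, integers $e_i$ with $|e_i|\leqslant m\delta$, constants $c_i\in s^\delta\OO$, and series $f_i\in s^\delta\OO[[t_{i+1},\dots,t_m]]$ without constant term, such that
$$\tilde g_i=c_i+s^{e_i}\kappa_i+f_i(\kappa_{i+1},\dots,\kappa_m),\quad i=1,\dots,m.$$
\end{lemma}
\begin{proof}
Put $\omega_i=\dd\tilde g_i\wedge\dots\wedge\dd\tilde g_m\neq0$ and $\omega_{m+1}=1$. The coefficients of $\omega_i$ have the form $Q(s,t+a)$ with $Q\in\C[s,t]$. Let $n_i$ be their largest degree in $s$, so that $0\leqslant n_i\leqslant m\delta$, and put $e_i=n_i-n_{i+1}$. The form $s^{-n_i}\omega_i$ has coefficients in $\OO[[t]]$. One of them is a unit, because the $a_j$ are algebraically independent.

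By descending induction we construct $\kappa_i\in\OO[[t]]$ without constant term such that
$$\dd\kappa_i\wedge\dots\wedge\dd\kappa_m=s^{-n_i}\omega_i.$$
Suppose that $\kappa'=(\kappa_{i+1},\dots,\kappa_m)$ has been found. One maximal minor of its Jacobian matrix is a unit. So we can choose $z=(z_1,\dots,z_i)$ among the $t_j$ such that $(z,\kappa')$ is a coordinate system of $\OO[[t]]$. Write $\tilde g_i=H(z,\kappa')$, where $H$ has coefficients in $s^\delta\OO$. Then
$$s^{-n_i}\omega_i=s^{-e_i}\sum_l\frac{\partial H}{\partial z_l}\,\dd z_l\wedge\dd\kappa_{i+1}\wedge\dots\wedge\dd\kappa_m.$$
So every $\partial H/\partial z_l$ has coefficients in $s^{e_i}\OO$. As the characteristic is zero,
$$\kappa_i=s^{-e_i}\big(H(z,\kappa')-H(0,\kappa')\big)$$
lies in $\OO[[t]]$, and it satisfies the required equation. Take $c_i=H(0,0)$ and $f_i=H(0,\cdot)-c_i$.

Finally, $\omega_1=s^m\jac g\,\dd t_1\wedge\dots\wedge\dd t_m$. Thus $\jac\kappa=\jac g$, and $\kappa\in\Gamma_0(\OO)$.
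\end{proof}

\begin{lemma}\label{degree}
There is a constant $C$ such that $g^*V\subset\oplus_{j\leqslant C\deg g}M_j$ for all $g\in\E$.
\end{lemma}
\begin{proof}
Use the notation of Lemma \ref{iwasawa}, and put $X_i=s^{-e_i}f_i\partial_i$. The coefficients of $X_i$ lie in $s^{(m+1)\delta}\OO$. Let $u_i$ be the formal map that adds $s^{-e_i}f_i$ to the $i$-th coordinate, and let $\Lambda=\mathrm{diag}(s^{e_1},\dots,s^{e_m})$. Then $\tilde g=T_c\circ\Lambda\circ u_m\circ\dots\circ u_1\circ\kappa$. By (a),
$$\tilde g^*v=\kappa^*\exp(X_1)\cdots\exp(X_m)\,\Lambda^*T_c^*v,\quad\forall v\in V.$$
The affine group acts rationally on $V$. So $\Lambda^*T_c^*v\in s^{C_1\delta}\OO\otimes V$, where $C_1$ depends only on $V$.

By Theorem \ref{growth} (1), we can choose $k$ such that the eigenvalues of all the $d_i$ are at least $-k$ on $M$ and at most $k$ on $V$. The field $X_i$ lowers the eigenvalue of $d_i$ by one, while $X_{i+1},\dots,X_m$ commute with $d_i$. Hence $X_1^{j_1}\cdots X_m^{j_m}V=0$ unless all $j_i\leqslant2k$. Since $\kappa^*$ preserves $\hat M_\OO$, we obtain
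$$\tilde g^*v\in s^{C\delta}\hat M_\OO,\qquad C=C_1+2km(m+1).$$

Let $\phi$ be a linear form on $M_j$. By (b), $P(s,a)=\phi(\tilde g^*v)$ belongs to $\C[s^{\pm1},a]$, and we have just shown that its degree in $s$ is at most $C\delta$. By (a), $P(s,0)=s^j\phi(g^*v)$. So $\phi(g^*v)=0$ for $j>C\delta$.
\end{proof}

Any vector of $M$ can be included in $V$, by Lemma \ref{basic}. Thus $g^*M\subset M$ for all $g\in\E$.

\begin{lemma}\label{mult}
For $g,g'\in\E$ we have $(g\circ g')^*=g'^*g^*$ on $M$.
\end{lemma}
\begin{proof}
By (a) it is enough to treat $g'=T_a$ with $a\in\C^m$. Write $g=T_c\circ g_0$, fix $i$, and let $\epsilon^2=0$. Put $c'=(\partial_ig)(0)$ and $Z=\sum_jc'_j\partial_j$. The field $Y=\partial_i-g^*Z$ has divergence zero and vanishes at the origin. If $T$ is the translation by $\epsilon$ in the $i$-th coordinate, then
$$g\circ T=T_{c+\epsilon c'}\circ g_0\circ(\mathrm{id}+\epsilon Y).$$
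By (a) and (c),
$$(g\circ T)^*=(1+\epsilon Y)\,g^*\,(1+\epsilon Z)=(1+\epsilon\partial_i)\,g^*.$$

For $v\in M$, the components of $y(a)=(g\circ T_a)^*v$ are polynomials in $a$. The last formula, applied to $g\circ T_a$, says that $\partial y/\partial a_i=\partial_iy$. By Taylor's formula, $y(a)=T_a^*y(0)$.
\end{proof}

Let $\mathcal C$ be the category of integrable modules of countable dimension. By a \emph{tensor endomorphism} we mean a family of linear maps $\vartheta_M:M\to M$, $M\in\mathcal C$, which commute with all homomorphisms and satisfy $\vartheta_{M\otimes M'}=\vartheta_M\otimes\vartheta_{M'}$ and $\vartheta_\C=1$.

\begin{theorem}\label{main}
Let $m\geqslant3$.
\begin{itemize}
\item[(1)] The monoid of Keller maps acts on every integrable $\bar S_m$-module $M$. The action commutes with homomorphisms and tensor products, and $g^*(Xv)=(g^*X)(g^*v)$ for $X\in\bar S_m$. For each $v\in M$ there is a constant $C$ such that $g^*v\in\oplus_{j\leqslant C\deg g}M_j$ for all $g$.
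\item[(2)] Differentiation is an equivalence from the category of representations of the ind-group $\Aut(\C^m)$ to $\mathcal C$. Every finitely generated representation has polynomial growth.
\item[(3)] The map $g\mapsto g^*$ is a bijection from the Keller maps to the tensor endomorphisms. The invertible tensor endomorphisms correspond to $\Aut(\C^m)$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) For finitely generated modules this follows from Lemmas \ref{degree} and \ref{mult}. The construction commutes with inclusions, so it extends to all integrable modules.

(2) Let $M\in\mathcal C$. By (1) and (b), each orbit map sends the automorphisms of degree at most $\delta$ to a finite-dimensional subspace, by regular functions. So $M$ is a representation of $G$. If $\epsilon^2=0$, then $(\mathrm{id}+\epsilon X)^*=1+\epsilon X$ by the definition of the action. Hence the differential of this representation is the given action of $\g$. By Lemma \ref{stable}, differentiation takes values in $\mathcal C$ and is fully faithful. The statement on growth is Theorem \ref{growth}.

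(3) The algebra $A$ is an object of $\mathcal C$, on which $g^*$ is the usual pull-back. So $g\mapsto g^*$ is injective. Let $\vartheta$ be a tensor endomorphism. The product and the unit of $A$ are homomorphisms, so $\vartheta_A$ is the pull-back by some polynomial map $g$.

Let $\Omega=\C\,\dd t_1\wedge\dots\wedge\dd t_m$. This module is invertible, so $\vartheta_\Omega$ is a nonzero scalar. The map
$$A^{\otimes m}\to A\otimes\Omega,\qquad F_1\otimes\dots\otimes F_m\mapsto\dd F_1\wedge\dots\wedge\dd F_m$$
is a homomorphism, and it follows that $\jac g=\vartheta_\Omega$. Thus $g\in\E$. Moreover, $\vartheta$ agrees with $g^*$ on all subquotients of finite direct sums of the modules $A^{\otimes i}\otimes\Omega^{\otimes j}$, where $i\in\Z_+$ and $j\in\Z$.

Now let $M\in\mathcal C$ and $v\in M$, and let $\phi$ be a linear form on a homogeneous component of $Uv$. The Taylor coefficients of a formal map $\gamma$ are matrix coefficients of $A$, and $(\jac\gamma)^{-1}$ is one of $\Omega^{-1}$. By (b), there are a vector $w$ in a direct sum as above, and a linear form $\psi$ supported in finitely many degrees, such that
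$$\phi(\gamma^*v)=\psi(\gamma^*w),\quad\forall\gamma\in\Gamma(R),$$
for every $R$. Differentiating at the identity and using $U=U(\g_{\geqslant0})U(\g_{-1})$, we get $\phi(uv)=\psi(uw)$ for all $u\in U$.

So $\phi$ vanishes on the submodule $M'=\mathrm{Ann}_U(w)v$. The module $Uv/M'$ is a quotient of $Uw$, hence $\vartheta_Mv-g^*v\in M'$. As $\phi$ is arbitrary, $\vartheta_Mv=g^*v$. The statement on invertible elements follows from Lemma \ref{mult}.
\end{proof}

\begin{corollary}
Let $m\geqslant3$ and $n\geqslant0$.
\begin{itemize}
\item[(1)] Every locally nilpotent derivation of $A$ acts locally nilpotently on every integrable $\bar S_m$-module.
\item[(2)] Let $M$ be a $W_{m,n}$-module whose restriction to $\bar S_m$ is integrable. Then $g^*(xv)=(g^*x)(g^*v)$ for all $g\in\Aut(\C^m)$, $x\in W_{m,n}$ and $v\in M$. In particular, $M$ is isomorphic to its twist by any polynomial automorphism of the even variables.
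\end{itemize}
\end{corollary}
\begin{proof}
(1) Such a derivation generates an algebraic subgroup of $G$ isomorphic to the additive group. This subgroup acts rationally on every cyclic submodule, by Theorem \ref{main} (2).

(2) The natural action of $G$ on $W_{m,n}$ is a representation whose differential is the adjoint action. By Lemma \ref{stable}, it is the action of Theorem \ref{main}. Apply Theorem \ref{main} (1) to the $\g$-homomorphism $W_{m,n}\otimes M\to M$.
\end{proof}

We note that the simple objects of $\mathcal C$ are the familiar ones. By Lemma \ref{basic}, a simple integrable module has a lowest component $V$, which is a simple rational $\GL_m$-module and determines it. The module is then the submodule generated by $1\otimes V$ in the tensor module $F(A,V)$ of \cite{LX}. These modules go back, in dual form, to A. Rudakov \cite{Ru}. The content of Theorems \ref{growth} and \ref{main} therefore lies in the non-simple modules, which in general have infinite length and which we do not classify up to isomorphism. Section 3 uses a third variable in an essential way, and we do not know whether Theorem \ref{growth} holds for $m=2$.

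\end{document}
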